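\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\real}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\LIA}{\mathsf{LimInfAvg}}
\newcommand{\LSA}{\mathsf{LimSupAvg}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathbf{L}}

\title{Intermediate Values and Cut-Point Languages\\ for Limit-Average Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A limit-average automaton maps infinite words to real numbers, and a threshold turns this map into a boolean language. Chatterjee, Doyen and Henzinger proved that this language is $\omega$-regular if the automaton is deterministic and the threshold is isolated. They left the nondeterministic case open.

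We first answer their question positively, in a more general form. The language is $\omega$-regular for alternating automata, and for all continuous combinations of them, as soon as the threshold is not the value of any word. This follows from an intermediate value theorem: the infinite words are covered by finitely many $\omega$-regular sets, on each of which the values form an interval.

We next determine which languages arise. With an isolated threshold, limit-average automata are exactly as expressive as weak automata with the same mode of branching. A nondeterministic automaton with $n$ states yields a deterministic coB\"uchi automaton with fewer than $3^n$ states, whatever the weights and the isolation gap, and $3^{n-2}$ states can be necessary.

Finally, universality and inclusion, which are undecidable for nondeterministic automata with arbitrary thresholds, are PSPACE-complete for isolated ones.
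\end{abstract}

\section{Introduction}

A quantitative language $L$ gives each behavior $w$ of a reactive system a real value $L(w)$, such as its long-run rate of failure~\cite{CDH08}. To decide which behaviors are acceptable, one fixes a threshold $\eta$ and keeps the words of value at least $\eta$. They form the \emph{cut-point language} $L^{\geq\eta}$. When this language is $\omega$-regular, the quantitative requirement can be handled by the classical algorithms of verification.

For limit-average automata, cut-point languages need not be $\omega$-regular~\cite{CDH10}. The same difficulty occurs for probabilistic automata on finite words, where Rabin recovered regularity by assuming that the cut-point is \emph{isolated}, that is, at positive distance from the set of values~\cite{Rabin63}. Chatterjee, Doyen and Henzinger proved the analogous statement for discounted-sum automata and for \emph{deterministic} limit-average automata, and left it open for nondeterministic limit-average automata~\cite[Section~3.1]{CDH10}. In the deterministic case, the values can be read off the cycles of the automaton. In the nondeterministic case they cannot: the value of a word may be far from the value of every ultimately periodic word (Example~1).

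In this paper, we first prove an \emph{intermediate value theorem} for limit-average automata (Theorem~\ref{thm:connected}). It implies that isolated cut-point languages of nondeterministic limit-average automata are $\omega$-regular, and it gives more (Theorem~\ref{thm:main}). The automata may be alternating. Several automata may be combined by $\max$, $\min$, sum, complement, or any other continuous function. It is also enough that the cut-point be \emph{omitted}, meaning that no word has value exactly $\eta$. The proof deforms an arbitrary word into an ultimately periodic one, by local replacements that preserve the unweighted behavior of the automata, in such a way that the value varies continuously.

In the second part, we identify the \emph{expressive power} of isolated cut-points for each mode of branching (Table~\ref{tab}). For nondeterministic automata we give an explicit translation to deterministic coB\"uchi automata, whose size is optimal up to a factor of~$9$. We derive from it that universality and inclusion of isolated cut-point languages are PSPACE-complete.

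\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Model & Previously known & Exact class (Theorem~\ref{thm:weak})\\
\hline
Deterministic & $\omega$-regular \cite{CDH10} & deterministic weak\\
Nondeterministic & left open in \cite{CDH10} & deterministic coB\"uchi\\
Universal & -- & deterministic B\"uchi\\
Alternating & -- & $\omega$-regular\\
Expressions & $\omega$-regular if deterministic \cite{CDEHR10} & $\omega$-regular\\
\hline
\end{tabular}
\caption{Isolated cut-point languages of limit-average automata. The exact class in the first row is implicit in~\cite{CDH10}.}\label{tab}
\end{table}

\smallskip\noindent{\it Related work.}
The closest result we know of is due to Chatterjee, Doyen, Edelsbrunner, Henzinger and Rannou~\cite{CDEHR10}. They prove $\omega$-regularity for isolated cut-points of expressions built from deterministic limit-average automata with $\max$, $\min$ and sum. They also show that such expressions cannot define all languages of nondeterministic automata. Their regularity theorem is a special case of Theorem~\ref{thm:main}. Alternating weighted automata were introduced in~\cite{CDH09}. For arbitrary thresholds, universality is undecidable for nondeterministic limit-average automata, and so is emptiness for alternating ones~\cite{DDGRT10,CDEHR10}.

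Several of our tools come from earlier work. The covering of the infinite words by means of a finite monoid and Ramsey's theorem is B\"uchi's~\cite{Buchi62}. Hunter, Pauly, P\'erez and Raskin apply Ramsey's theorem iteratively to show that threshold languages of nondeterministic limit-average automata are Borel~\cite{HPPR}. Colcombet and Daviaud approximate the behavior of distance automata on finite words after dividing by the length~\cite{CD13}, and our summaries are in the same spirit. Our translation uses the augmented subset construction of Boker and Kupferman~\cite{BK09} and the breakpoint construction of Miyano and Hayashi~\cite{MH84}; what is new is its correctness for limit-average automata. Our lower bound is a variant for weak automata of the $\Omega(3^n)$ bound of Boker, Kupferman and Rosenberg~\cite{BKR10}.

\section{Quantitative Languages}

A \emph{quantitative language} is a function $L:\Sigma^\omega\to\real$, where $\Sigma$ is a finite alphabet. For $\eta\in\real$, let $L^{\geq\eta}=\{w\mid L(w)\geq\eta\}$. The cut-point $\eta$ is \emph{omitted} if it does not belong to the \emph{value set} $L(\Sigma^\omega)$, and \emph{isolated} if it does not belong to the closure of that set. We write $w[i,j)$ for the factor of $w$ at positions $i,\dots,j-1$, counting from~$0$.

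\paragraph{Weighted automata.}
An \emph{alternating weighted automaton} $A=\langle Q,q_I,\Sigma,\delta,\gamma\rangle$ consists of
\begin{itemize}
\item a finite set $Q$ of states, with an initial state $q_I$;
\item for all $q\in Q$ and $\sigma\in\Sigma$, a nonempty family $\delta(q,\sigma)$ of nonempty subsets of $Q$;
\item a weight function $\gamma:Q\times\Sigma\times Q\to\real$.
\end{itemize}
When $\sigma$ is read in state $q$, a maximizing player chooses a set in $\delta(q,\sigma)$, and the opponent chooses the next state $q'$ in this set. This step is a \emph{transition} of weight $\gamma(q,\sigma,q')$. A \emph{run} over a finite or infinite word is a sequence of consecutive transitions that reads the word. A \emph{strategy} from $q$ over a word prescribes each choice of the maximizer as a function of the run so far. Its \emph{outcomes} are the runs from $q$ over the whole word that respect these choices.

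The automaton is \emph{nondeterministic} if all members of each $\delta(q,\sigma)$ are singletons, \emph{universal} if each $\delta(q,\sigma)$ has one member, and \emph{deterministic} if both conditions hold.

For an infinite run $r$ with weights $v_1,v_2,\dots$, let
\[
\LIA(r)=\liminf_{n\to\infty}\frac{v_1+\dots+v_n}{n},\qquad
\LSA(r)=\limsup_{n\to\infty}\frac{v_1+\dots+v_n}{n}.
\]
A \emph{limit-average automaton} uses one of these two value functions as $\Val$, and defines
\[
L_A(w)=\sup_\pi\ \inf\{\Val(r)\mid r\text{ is an outcome of }\pi\},
\]
where $\pi$ ranges over the strategies from $q_I$ over $w$. For a nondeterministic automaton this is the supremum over all runs. The limit-average automata of~\cite{CDH10} are the nondeterministic $\LIA$-automata with rational weights. Unless stated otherwise, our results hold for both value functions.

\paragraph{Composition.}
A \emph{limit-average expression} is a quantitative language of the form
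\[
L(w)=F(L_{A_1}(w),\dots,L_{A_k}(w)),
\]
where $A_1,\dots,A_k$ are alternating limit-average automata and $F:\real^k\to\real$ is continuous.

\paragraph{Boolean automata.}
A \emph{weak automaton} has, in place of weights, a set of accepting states that is a union of strongly connected components. It accepts a word if there is a strategy from $q_I$ all of whose outcomes eventually stay in this set. We use the following classical facts.
\begin{itemize}
\item The $\omega$-regular languages are effectively closed under boolean operations, their emptiness is decidable, and each nonempty one contains an ultimately periodic word~\cite{Buchi62}.
\item Nondeterministic weak automata recognize the same languages as deterministic coB\"uchi automata. Dually, universal weak automata recognize the same languages as deterministic B\"uchi automata (see~\cite{MH84}).
\item Alternating weak, B\"uchi and coB\"uchi automata each recognize exactly the $\omega$-regular languages~\cite{MH84,KV01}.
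\end{itemize}
In a weak automaton, give weight $1$ to the transitions that enter an accepting state, and weight $0$ to the others. Every run ends up in one component, so the resulting limit-average automaton defines the indicator function of the accepted language.

\smallskip\noindent{\it Example 1.}
Consider a nondeterministic $\LIA$-automaton over $\{a,b,\#\}$ with two modes. The letters $a,b,\#$ have weights $1,-1,0$ in the first mode and $-1,1,0$ in the second. The mode is chosen initially and at every $\#$. Every ultimately periodic word has value at least $0$, since the better mode can be chosen each time. Now let $w=\prod_{j\geq1}\#a^{n_j}b^{3n_j}$ with $n_{j+1}/n_j\to\infty$. If the $j$-th factor is read in the second mode, the running average is close to $-1$ after its $a$'s. If it is read in the first mode, the running average is close to $-\frac12$ at its end. Hence the value of $w$ is at most $-\frac12$.

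\section{Expressiveness Results}

We first prove the intermediate value theorem and derive regularity from it. We then refine the result for nondeterministic automata, and compare limit-average automata with weak automata.

\subsection{Intermediate values}

Fix alternating limit-average automata $A_1,\dots,A_k$ and let $\LL(w)=(L_{A_1}(w),\dots,L_{A_k}(w))$. After scaling by a positive constant, we may assume that all weights lie in $[-1,1]$.

\paragraph{Types and classes.}
For a finite word $u$ and a set $X$ of states of $A_i$, let $\pre^i_u(X)$ be the set of states from which some strategy over $u$ has all its outcomes ending in $X$. Then $\pre^i_{uv}=\pre^i_u\circ\pre^i_v$. Thus $h(u)=(\pre^1_u,\dots,\pre^k_u)$ defines a morphism from $\Sigma^*$ onto a finite monoid $M$. We call $h(u)$ the \emph{type} of $u$. Taking for $X$ the set of last states of the outcomes of a strategy, we obtain the following property in each automaton.
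\begin{itemize}
\item[$(\star)$] If $h(u)=h(u')$, then for every strategy $\pi$ from $q$ over $u$, there is a strategy $\pi'$ from $q$ over $u'$ such that every outcome of $\pi'$ ends in the same state as some outcome of $\pi$.
\end{itemize}
The value of a run is unaffected by a change of finite prefix. Hence $(\star)$ gives
\begin{equation}\label{eq:prefix}
\LL(xw)=\LL(x'w)\quad\text{whenever }h(x)=h(x').
\end{equation}

For $s\in M$, let $[s]$ be the regular set of nonempty words of type $s$. A \emph{class} is a nonempty set of the form $[s][e]^\omega$ with $s,e\in M$ and $e^2=e$. There are finitely many classes, and they are $\omega$-regular. Every infinite word $w$ belongs to a class, by Ramsey's theorem applied to the coloring of the pairs $i<j$ by $h(w[i,j))$.

\paragraph{Blocks and summaries.}
A \emph{block} is a pair $B=(T,u)$ of an integer $T\geq1$ and a word $u\in\Sigma^+$. It stands for an occurrence of $u$ after a prefix of length $T$. Let $r$ be a run over $u$ of one of the automata, let $m=\abs u$, and let $V_i$ be the sum of the first $i$ weights of $r$. The \emph{summary} of $r$ in $B$ is the triple $(p,b,\varphi)$, where $p$ is the last state of $r$,
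\[
b=\frac{V_m}{T+m},\qquad\text{and}\qquad
\varphi(a)=\min_{0\leq i\leq m}\frac{aT+V_i}{T+i}\quad\text{for }a\in[-1,1].
\]
For a $\LSA$-automaton we replace $\min$ by $\max$. So $\varphi(a)$ is the extreme running average in the block when the average before the block is $a$.

The distance between two summaries is $\max(\abs{b-b'},\lVert\varphi-\varphi'\rVert_\infty)$ if their states are equal, and $2$ otherwise. Each $\varphi$ is a $1$-Lipschitz map from $[-1,1]$ to itself. By the Arzel\`a--Ascoli theorem, the summaries of each automaton form a totally bounded metric space.

We say that $B'=(T',u')$ \emph{$\epsilon$-simulates} $B=(T,u)$ if the following holds for each automaton and each of its states $q$. For every strategy $\pi$ from $q$ over $u$, there is a strategy $\pi'$ from $q$ over $u'$ such that the summary in $B'$ of every outcome of $\pi'$ is within distance $\epsilon$ of the summary in $B$ of some outcome of $\pi$. Let $d(B,B')$ be the infimum of the $\epsilon$ for which $B$ and $B'$ $\epsilon$-simulate each other. Simulations compose and their errors add, so $d$ is a pseudometric. Let $\X$ be the metric space obtained by identifying the blocks at distance $0$ and taking the completion.

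\begin{lem}\label{lem:compact}
The space $\X$ is compact.
\end{lem}

\begin{proof}
Given $\epsilon>0$, partition the summaries into finitely many cells of diameter at most $\epsilon$. In a given block, each strategy determines the set of cells that contain the summary of one of its outcomes. For each automaton and state $q$, record the family of the sets so obtained from the strategies from $q$. There are finitely many possible records, and two blocks with the same record $\epsilon$-simulate each other. Hence $d$ is totally bounded, and the completion is compact.
\end{proof}

A \emph{$c$-move} replaces a factor $y$ of a word by a word $y'$ of the same type, where $\abs y,\abs{y'}\leq c$. Moves preserve the type of the whole word. The next lemma shows that a move changes a late block only slightly.

\begin{lem}\label{lem:local}
Let $u,u'\in\Sigma^+$ and $T,T'\geq1$.
\begin{itemize}
\item[(a)] $d((T,u),(T',u))\leq 2\abs{T-T'}/T$.
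\item[(b)] If $u'$ is obtained from $u$ by a $c$-move, then $d((T,u),(T,u'))\leq 3c/T$.
\end{itemize}
\end{lem}

\begin{proof}
If $n,n'>0$ and $\abs{V'}\leq n'$, then
\begin{equation}\label{eq:ratio}
\left|\frac Vn-\frac{V'}{n'}\right|
=\left|\frac{V-V'}{n}+\frac{V'}{n'}\cdot\frac{n'-n}{n}\right|
\leq\frac{\abs{V-V'}+\abs{n-n'}}{n}.
\end{equation}
For (a), use the same strategy in both blocks and apply \eqref{eq:ratio} to the fractions that define the summaries.

For (b), write $u=u_1yu_3$ and $u'=u_1y'u_3$, and let $\pi$ be a strategy over $u$. The strategy $\pi'$ first follows $\pi$ over $u_1$, producing a run $r_1$. Over $y'$, it plays the strategy that $(\star)$ provides for the continuation of $\pi$ over $y$. If this produces $r_2'$, then there is a run $r_2$ over $y$ with the same last state such that $r_1r_2$ respects $\pi$. Over $u_3$, the strategy $\pi'$ plays as $\pi$ does after $r_1r_2$. Every outcome $r_1r_2'r_3$ of $\pi'$ thus corresponds to an outcome $r_1r_2r_3$ of $\pi$.

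Match the positions of either run to positions of the other as follows. A position in $r_1$ or $r_3$ is matched to its copy, and a position strictly inside the middle part is matched to the end of $r_1$. Matched positions differ by at most $c$, and their partial sums by at most $2c$. The two last positions are matched to each other. By \eqref{eq:ratio}, the summaries are within distance $3c/T$. The argument is symmetric in $u$ and $u'$.
\end{proof}

A factorization $w=xu_1u_2\cdots$ into nonempty words has the blocks $B_j=(T_j,u_j)$, where $T_j=\abs{xu_1\cdots u_{j-1}}$. We call it \emph{sparse} if $T_j/T_{j+1}\to0$. Along sparse factorizations, simulation errors do not accumulate.

\begin{lem}\label{lem:lipschitz}
Let $w=xu_1u_2\cdots$ and $w'=x'u_1'u_2'\cdots$ be sparse factorizations, with blocks $B_j$ and $B_j'$. If $h(x)=h(x')$ and $h(u_j)=h(u_j')$ for all $j$, then
\[
\lVert\LL(w)-\LL(w')\rVert_\infty\leq 2\limsup_{j\to\infty}d(B_j,B_j').
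\]
\end{lem}

\begin{proof}
Let $A$ be one of the automata and let $\epsilon>\limsup_j d(B_j,B'_j)$. By symmetry, it suffices to show that $L_A(w')\geq L_A(w)-2\epsilon$. All values lie in $[-1,1]$, so we may assume $\epsilon<1$. Choose $J$ such that $B_j'$ $\epsilon$-simulates $B_j$ for all $j\geq J$.

Let $\pi$ be a strategy from $q_I$ over $w$. We define a strategy $\pi'$ over $w'$ that maintains a \emph{shadow run} over $w$. The shadow run respects $\pi$, and at the start of each block $j\geq J$ it is in the same state as the actual run. For $j=J$, this is achieved by applying $(\star)$ to the prefixes that precede the $J$-th blocks. At the start of block $j\geq J$, the continuation of $\pi$ after the shadow run is a strategy over $u_j$, and $\pi'$ plays a strategy over $u_j'$ that $\epsilon$-simulates it. The shadow run is then extended by an outcome over $u_j$ whose summary is within $\epsilon$ of the actual one. Since $\epsilon<2$, the two runs are again in the same state.

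Let $r'$ be an outcome of $\pi'$. Its shadow $r$ is an outcome of $\pi$. Let $(p_j,b_j,\varphi_j)$ be the summary of the part of $r$ in $B_j$, and let $a_j$ be the average of the first $T_j$ weights of $r$. Use primed letters for $r'$. We have
\[
a_{j+1}=b_j+a_j\,T_j/T_{j+1}=b_j+o(1),
\]
and likewise $a'_{j+1}=b'_j+o(1)$. Hence $\abs{a_j-a_j'}\leq\epsilon+o(1)$. As $\varphi_j$ is $1$-Lipschitz, it follows that $\abs{\varphi_j(a_j)-\varphi_j'(a_j')}\leq2\epsilon+o(1)$.

The value of $r$ is $\liminf_j\varphi_j(a_j)$ for $\LIA$ and $\limsup_j\varphi_j(a_j)$ for $\LSA$, and similarly for $r'$. Therefore $\Val(r')\geq\Val(r)-2\epsilon$. Taking the infimum over $r'$ and the supremum over $\pi$ proves the claim.
\end{proof}

Next we show that moves can make a word periodic while nearly preserving its length.

\begin{lem}\label{lem:chain}
Let $e\in M$ be idempotent, let $z\in[e]$, and let $c=\max(\abs M,2\abs z)$. For all $u,v\in[e]$, there is a sequence of $c$-moves from $uv$ to a power of $z$ in which every word $y$ belongs to $[e]$ and satisfies $\bigl|\abs y-\abs v\bigr|\leq\abs u+2c$.
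\end{lem}

\begin{proof}
Every word of type $e$ can be \emph{reduced} to $z$ by $c$-moves, as follows. As long as its length is at least $\abs M$, two of its prefixes of lengths $0,\dots,\abs M$ have the same type, and we replace the longer by the shorter. Once its length is less than $\abs M$, we replace the whole word by $z$.

First reduce the factor $u$ of $uv$. The total length stays between $\abs v$ and $\abs v+\max(\abs u,c)$, and we reach $zv$. Then reduce the factor $v$. After each step of this second reduction, replace the leading $z$ by $zz$ as long as the total length is less than $\abs v$. These replacements are $c$-moves because $e^2=e$. Before each reduction step the length is in $[\abs v,\abs v+c]$, so it stays in $[\abs v-c,\abs v+2c]$ throughout. The last word is a power of $z$. All words contain $v$ or $z$ and are therefore nonempty.
\end{proof}

The number of moves in Lemma~\ref{lem:chain} is unbounded, so adding up the errors of Lemma~\ref{lem:local} gives no information. We use compactness instead, and pass to a limit of these sequences of moves.

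\begin{thm}\label{thm:connected}
For every class $C$, the set $\LL(C)\subseteq\real^k$ is connected.
\end{thm}

\begin{proof}
Let $C=[s][e]^\omega$. Fix $x_0\in[s]$ and $z\in[e]$, and let $c$ be as in Lemma~\ref{lem:chain}. It suffices to show that, for every $w\in C$, some connected subset of $\LL(C)$ contains both $\LL(w)$ and $\LL(x_0z^\omega)$.

First, we attach sequences of moves to the factors of $w$. Fix a factorization that witnesses $w\in[s][e]^\omega$, and let $N$ be the set of positions at which its factors from $[e]$ end. For $i<l$ in $N$, the word $w[0,i)$ has type $se$ and $w[i,l)$ has type $e$. Let $i^+$ be the successor of $i$ in $N$. Choose an infinite set $H_0\subseteq N$ such that $l>i\cdot i^+$ for all $i<l$ in $H_0$. For such a pair, Lemma~\ref{lem:chain} with $u=w[i,i^+)$ and $v=w[i^+,l)$ gives a sequence $Y(i,l)$ of words that leads from $w[i,l)$ to a power of $z$. Every word $y$ of $Y(i,l)$ satisfies
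\begin{equation}\label{eq:length}
\bigl|\abs y-l\bigr|\leq 2i^++2c\leq 2l/i+2c.
\end{equation}
Let $\Gamma(i,l)\subseteq\X$ be the finite set of the blocks $(i,y)$ with $y$ in $Y(i,l)$. Let $\alpha(i,l)$ and $\beta(i,l)$ be the first and the last of these blocks.

Second, we pass to a limit. By Lemma~\ref{lem:compact}, the nonempty compact subsets of $\X$ form a compact space under the Hausdorff distance. So the triples $P(i,l)=(\Gamma(i,l),\alpha(i,l),\beta(i,l))$ lie in a compact metric space. For each $j\geq1$, partition this space into finitely many sets of diameter at most $1/j$. By Ramsey's theorem, there is an infinite set $H_j\subseteq H_{j-1}$ such that all $P(i,l)$ with $i<l$ in $H_j$ lie in one of these sets. Choose $n_1<n_2<\cdots$ with $n_j\in H_j$. The sequence $P(n_j,n_{j+1})$ is Cauchy. Let $(\Gamma,\alpha,\beta)$ be its limit, and note that $\alpha,\beta\in\Gamma$.

The set $\Gamma$ is connected. Otherwise it is the union of two nonempty compact sets at distance $3\theta>0$. For large $j$, the set $\Gamma(n_j,n_{j+1})$ is contained in the union of their $\theta$-neighborhoods and meets both. Two consecutive words of $Y(n_j,n_{j+1})$ then give blocks at distance at least $\theta$. But by Lemma~\ref{lem:local}(b) this distance is at most $3c/n_j$, which tends to $0$.

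Third, we map $\Gamma$ continuously into $\LL(C)$. Let $\tau\in\Gamma$. By Hausdorff convergence, there are words $y_j$ in $Y(n_j,n_{j+1})$ such that $(n_j,y_j)\to\tau$. For any such choice, we call
\[
w'=w[0,n_1)\,y_1y_2\cdots
\]
a \emph{realization} of $\tau$. It belongs to $C$. Let $(T_j,y_j)$ be the blocks of this factorization. We have $n_j/n_{j+1}\to0$ by the choice of $H_0$, and $\abs{y_j}/n_{j+1}\to1$ by \eqref{eq:length}. From
\[
\frac{T_{j+1}}{n_{j+1}}=\frac{T_j}{n_j}\cdot\frac{n_j}{n_{j+1}}+\frac{\abs{y_j}}{n_{j+1}}
\]
we see that $T_j/n_j$ is bounded, and then that it tends to $1$. So the factorization is sparse, and $(T_j,y_j)\to\tau$ by Lemma~\ref{lem:local}(a).

By Lemma~\ref{lem:lipschitz}, any realizations $w_1$ of $\tau_1$ and $w_2$ of $\tau_2$ satisfy
\[
\lVert\LL(w_1)-\LL(w_2)\rVert_\infty\leq2\,d(\tau_1,\tau_2).
\]
Hence all realizations of a point $\tau$ have the same value $\Phi(\tau)$, and the map $\Phi:\Gamma\to\LL(C)$ is continuous. Its image is connected. The word $w$ is a realization of $\alpha$, and $w[0,n_1)z^\omega$ is a realization of $\beta$. Since $w[0,n_1)$ and $x_0z$ have the same type, \eqref{eq:prefix} gives $\Phi(\beta)=\LL(x_0z^\omega)$. Thus $\Phi(\Gamma)$ is the required set.
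\end{proof}

\subsection{Cut-point languages}

We can now prove the main result. The question of~\cite{CDH10} is the case of a single nondeterministic automaton and an isolated cut-point.

\begin{thm}\label{thm:main}
Let $L$ be a limit-average expression, for instance the language of a nondeterministic or alternating limit-average automaton. The value set of $L$ is a finite union of intervals. If $\eta$ is an omitted cut-point of $L$, then $L^{\geq\eta}$ is $\omega$-regular.
\end{thm}

\begin{proof}
Write $L=F\circ\LL$. For each class $C$, the set $L(C)$ is connected by Theorem~\ref{thm:connected} and the continuity of $F$. So it is an interval, possibly a single point. The finitely many classes cover $\Sigma^\omega$, which gives the first claim. If $\eta$ is omitted, then each interval $L(C)$ lies entirely above or entirely below $\eta$. Hence $L^{\geq\eta}$ is a finite union of classes.
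\end{proof}

The theorem extends to compositions that involve the other value functions of~\cite{CDH10}. For weights $v_1,v_2,\dots$, these are $\mathsf{Sup}=\sup_i v_i$, $\mathsf{LimSup}=\limsup_i v_i$, $\mathsf{LimInf}=\liminf_i v_i$, and the discounted sums $\sum_i\lambda^{i-1}v_i$ with $0<\lambda<1$. The following statement contains both isolated cut-point theorems of that paper.

\begin{cor}
Let $L=F(L_1,\dots,L_k)$, where $F:\real^k\to\real$ is continuous and each $L_i$ is defined by an alternating $\mathsf{Sup}$-, $\mathsf{LimSup}$-, $\mathsf{LimInf}$-, limit-average or discounted-sum automaton. If $\eta$ is an isolated cut-point of $L$, then $L^{\geq\eta}$ is $\omega$-regular.
\end{cor}

\begin{proof}
Call a quantitative language \emph{simple} if it takes finitely many values, each on an $\omega$-regular set. A simple language is a linear combination of indicator functions of languages of alternating weak automata, so it is a limit-average expression.

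The languages of $\mathsf{Sup}$-, $\mathsf{LimSup}$- and $\mathsf{LimInf}$-automata are simple. Indeed, their values are weights of the automaton, and their cut-point languages are recognized by alternating reachability, B\"uchi and coB\"uchi automata, respectively. The language of a discounted-sum automaton is a uniform limit of simple languages, since truncating the sum after $n$ terms gives a function of the first $n$ letters, with error $O(\lambda^n)$.

As $F$ is uniformly continuous on bounded sets, $L$ is a uniform limit of limit-average expressions. Choose one whose distance to $L$ is less than the distance from $\eta$ to the value set of $L$. It omits $\eta$ and has the same cut-point language as $L$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Nondeterministic automata}

Let $A$ be a nondeterministic limit-average automaton with $n$ states. We write $S\cdot u$ for the set of states reachable from a set $S$ over the word $u$. The \emph{augmented subset automaton} $\hat A$ has the states $(q,S)$ with $q\in S\subseteq Q$, and the initial state $(q_I,\{q_I\})$. For each transition $(q,\sigma,q')$ of $A$, it has a transition from $(q,S)$ to $(q',S\cdot\sigma)$ over $\sigma$, with the same weight. We keep only the reachable states, of which there are at most $n2^{n-1}$. The runs of $A$ and $\hat A$ from their initial states are in a weight-preserving bijection.

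By a \emph{component} we mean a strongly connected component $K$ of $\hat A$ that contains a cycle. Let $\mu_K$ be the largest average weight of a cycle in $K$. Let $W_K$ be the $\omega$-regular set of words that have a run that eventually stays in $K$. Decomposing such a run into cycles shows that its value is at most $\mu_K$. The next lemma shows that, for an omitted cut-point, a single cycle of large average weight settles the whole component.

\begin{lem}\label{lem:component}
If $\eta$ is an omitted cut-point of $L_A$ and $\mu_K\geq\eta$, then $W_K\subseteq L_A^{\geq\eta}$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:main}, the set $W_K\setminus L_A^{\geq\eta}$ is $\omega$-regular. Suppose that it is nonempty. Then it contains an ultimately periodic word. A run over this word that eventually stays in $K$ visits some state $(q,S)\in K$ at infinitely many boundaries between periods. So the word can be written $xy^\omega$, where $x$ is nonempty and leads to $(q,S)$, and $y$ labels a cycle at $(q,S)$. In particular, $\{q_I\}\cdot x=S=S\cdot y$. Let $\theta=L_A(xy^\omega)<\eta$.

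For a finite word $u$, let $f(u)$ be the largest total weight of a run of $A$ over $u$ that starts in $S$. If $u$ is nonempty and $S\cdot u=S$, then cutting runs at the ends of the copies of $u$ gives
\begin{equation}\label{eq:f}
f(uv)\leq f(u)+f(v)\qquad\text{and}\qquad L_A(xu^\omega)\leq f(u)/\abs u.
\end{equation}
We claim that $f(y^a)\leq a\abs y\theta+O(1)$ as $a\to\infty$. View a run from $S$ over $y^a$ as a path of length $a$ in the multigraph on $S$ whose edges are the runs over $y$. This path decomposes into cycles and fewer than $n$ further edges. Each cycle can be reached from $q_I$ over $x$ and then repeated forever. So its average weight per letter is at most $\theta$, and the claim follows.

Let $z$ label a cycle of average weight $\mu_K$ in $K$. Let $g$ label a path from $(q,S)$ to the first state of this cycle, and $g'$ a path back. After replacing $y$ and $z$ by suitable powers, we may assume that their types (for the single automaton $A$) are idempotent. Then all words $y^agz^bg'$ with $a,b\geq1$ have the same type $t$, and they all label cycles at $(q,S)$. If $e$ is the idempotent power of $t$, the class $[h(x)][e]^\omega$ contains the words
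\[
w_a=x(y^agzg')^\omega\quad(a\geq1)\qquad\text{and}\qquad w'=x\prod_{b\geq1}(ygz^bg').
\]
By \eqref{eq:f} and the claim, for large $a$ we have
\[
L_A(w_a)\leq\frac{f(y^a)+f(gzg')}{a\abs y+\abs{gzg'}}<\eta.
\]
The word $w'$ has a run that follows the chosen cycle on every copy of $z$. Only $O(\sqrt m)$ of its first $m$ transitions lie outside complete traversals of this cycle. Hence $L_A(w')\geq\mu_K\geq\eta$. By Theorem~\ref{thm:connected}, some word of the class has value $\eta$, a contradiction.
\end{proof}

\begin{thm}\label{thm:cobuchi}
Let $A$ be a nondeterministic limit-average automaton with $n$ states, and let $\eta$ be an omitted cut-point of $L_A$. Then
\[
L_A^{\geq\eta}=\bigcup_{K:\ \mu_K\geq\eta}W_K.
\]
This language is recognized by a nondeterministic weak automaton with at most $n2^{n-1}$ states, and by a deterministic coB\"uchi automaton with fewer than $3^n$ states.
\end{thm}

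\begin{proof}
Lemma~\ref{lem:component} gives one inclusion. Conversely, if $L_A(w)\geq\eta$, then $L_A(w)>\eta$, so some run over $w$ has value greater than $\eta$. This run eventually stays in a component $K$, and $\mu_K>\eta$.

Call a state of $\hat A$ \emph{good} if it belongs to a component $K$ with $\mu_K\geq\eta$. The weak automaton is $\hat A$ with the good states accepting.

The deterministic automaton has as states the reachable pairs $(S,O)$ with $O\subseteq S\subseteq Q$ and $S\neq\emptyset$. It starts in $(\{q_I\},\emptyset)$. Over $\sigma$, it moves from $(S,O)$ to $(S',O')$, where $S'=S\cdot\sigma$ and
\[
O'=\begin{cases}
\{q\in O\cdot\sigma\mid(q,S')\text{ is good}\}&\text{if }O\neq\emptyset,\\
\{q\in S'\mid(q,S')\text{ is good}\}&\text{if }O=\emptyset.
\end{cases}
\]
It accepts if $O$ is empty only finitely often. In that case, K\"onig's lemma gives an infinite path of good states over a suffix of the input. Its first state is reachable over the corresponding prefix, so $\hat A$ accepts. Conversely, suppose that a run of $\hat A$ visits only good states from some time on. If $O$ is empty at a later time, then the state of this run enters $O$ at the next step and remains in $O$ forever.
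\end{proof}

These bounds depend neither on the weights nor on the distance from $\eta$ to the value set. The second one is optimal up to a constant factor, over unrestricted alphabets.

\begin{thm}\label{thm:lower}
For every $n\geq3$, there is a nondeterministic limit-average automaton $A$ with $n$ states, with all weights and values in $\{0,1\}$, such that every deterministic automaton for $L_A^{\geq1/2}$ with a state-based acceptance condition (such as coB\"uchi, parity or Muller) has at least $3^{n-2}$ states.
\end{thm}

\begin{proof}
Let $I=\{1,\dots,n-2\}$. The states of $A$ are the initial state $0$, the elements of $I$, and a sink $\bot$. The letters are the relations $R\subseteq(\{0\}\cup I)\times I$. Over $R$, the automaton can move along any pair of $R$, from $0$ to $0$, and from any state of $I\cup\{\bot\}$ to $\bot$. Transitions that enter a state of $I$ have weight $1$, and the others have weight $0$. A word has value $1$ if some run eventually stays in $I$, and value $0$ otherwise.

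Let $D$ be a deterministic automaton for $L_A^{\geq1/2}$. For $S\subseteq I$, let $\Sigma_S$ be the set of letters $(\{0\}\times S)\cup R$ with $R\subseteq S\times S$. Let $D_S$ be the set of states that $D$ reaches over the words of $\Sigma_S^+$. For $x\in\Sigma_S^+$ and $j\in I$, the word $x\,\{(j,j)\}^\omega$ has value $1$ if and only if $j\in S$. So the nonempty sets $D_S$ are pairwise disjoint. Since $\sum_{S\subseteq I}2^{\abs S}=3^{n-2}$, it suffices to show that $\abs{D_S}\geq2^{\abs S}$ for $S\neq\emptyset$.

Fix $p\in S$, and let $U$ be the monoid of the words in $\Sigma_S^*$ over which $A$ has a run from $p$ to $p$. Choose $t\in D_S$ such that the set $t\cdot U$ is minimal for inclusion. Then for every $u\in U$ there is $v\in U$ with $t\cdot uv=t$. For $X\subseteq S$ and $j\in S$, define the letters
\[
a_X=(\{0\}\times S)\cup(\{p\}\times X)\qquad\text{and}\qquad b_j=(\{0\}\times S)\cup\{(j,p)\}.
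\]
We claim that the states $t\cdot a_X\in D_S$ are distinct. Suppose that $t\cdot a_X=t\cdot a_Y$ and $j\in X\setminus Y$. Since $a_Xb_j\in U$, there is $v\in U$ with $t\cdot a_Xb_jv=t$. Let $x\in\Sigma_S^+$ lead to $t$. Then $D$ visits the same sequence of states over $x(a_Xb_jv)^\omega$ and over $x(a_Yb_jv)^\omega$. The first word has value $1$. The second has value $0$, because no run over $a_Yb_j$ stays in $I$. This is a contradiction.
\end{proof}

For the model of~\cite{CDH10}, we can also describe the value set, and conclude that omitted and isolated cut-points coincide. We do not know whether they coincide for alternating automata.

\begin{thm}
Let $A$ be a nondeterministic $\LIA$-automaton with $n$ states, and let $\nu_K=\inf L_A(W_K)$ for each component $K$. The value set of $L_A$ is the union of the at most $n2^{n-1}$ closed intervals $[\nu_K,\mu_K]$ with $\nu_K\leq\mu_K$. In particular, every omitted cut-point of $L_A$ is isolated.
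\end{thm}

\begin{proof}
Given $w$, choose $K$ with $w\in W_K$ and $\mu_K$ maximal. Then $\nu_K\leq L_A(w)\leq\mu_K$. Conversely, Lemma~\ref{lem:component} shows that no $\eta$ with $\nu_K<\eta\leq\mu_K$ is omitted. It remains to show that $\nu_K$ is a value. We may assume that the weights lie in $[-1,1]$.

For $j\geq1$, choose a word $x_jw_j$ of value less than $\nu_K+1/j$, where $x_j$ is nonempty and leads to a state of $K$ from which $w_j$ labels a path in $K$. Passing to a subsequence, we may assume that this state $(q,S)$ is the same for all $j$. Every run of $A$ over $w_j$ that starts in $S$ has value less than $\nu_K+1/j$. By K\"onig's lemma, for every $N\geq1$ there is therefore a prefix $u$ of $w_j$ with the following property: every run from $S$ over $u$ has a prefix of length at least $N$ whose average weight is less than $\nu_K+1/j$. The property is preserved when $u$ is extended, so we can extend $u$ to the label of a cycle at $(q,S)$.

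Choose such words $u_1,u_2,\dots$ in turn, where $u_j$ is obtained from $w_j$ with $N=j\cdot\abs{x_1u_1\cdots u_{j-1}}$. The word $w=x_1u_1u_2\cdots$ belongs to $W_K$, so $L_A(w)\geq\nu_K$. Every run over $w$ is in $S$ at the start of each $u_j$. By \eqref{eq:ratio}, its running average is at most $\nu_K+3/j$ somewhere in $u_j$. Hence $L_A(w)=\nu_K$.
\end{proof}

\subsection{Weak automata}

The preceding results combine into the classification of Table~\ref{tab}.

\begin{thm}\label{thm:weak}
Fix one of the four modes of branching: deterministic, nondeterministic, universal or alternating. For $W\subseteq\Sigma^\omega$, the following are equivalent:
\begin{itemize}
\item[(i)] $W=L_A^{\geq\eta}$ for a limit-average automaton $A$ of this mode and an isolated cut-point $\eta$;
\item[(ii)] $W=L_A^{\geq\eta}$ for a limit-average automaton $A$ of this mode and an omitted cut-point $\eta$;
\item[(iii)] $W$ is recognized by a weak automaton of this mode.
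\end{itemize}
Limit-average expressions with isolated or omitted cut-points define exactly the $\omega$-regular languages.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Given (iii), the indicator function of $W$ is defined by a limit-average automaton of the same mode, and (i) holds with $\eta=\frac12$.

Assume (ii). In the alternating case, $W$ is $\omega$-regular by Theorem~\ref{thm:main}, which gives (iii). The nondeterministic case is Theorem~\ref{thm:cobuchi}. So is the deterministic case, since $\hat A$ is then deterministic. If $A$ is universal, let $A'$ be the nondeterministic automaton with the same transitions, the opposite weights, and the other value function. Then $L_{A'}=-L_A$, the cut-point $-\eta$ is omitted by $L_{A'}$, and $W$ is the complement of $L_{A'}^{\geq-\eta}$. Take the nondeterministic weak automaton for $L_{A'}^{\geq-\eta}$, read it universally, and complement its accepting set. The result recognizes $W$.

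The last statement follows from Theorem~\ref{thm:main} and the alternating case.
\end{proof}

\section{Decision Problems}

In this section, weights and cut-points are rational numbers written in binary. The algorithms assume that the given cut-points are omitted, and do not check this assumption. They need no bound on the distance from a cut-point to the value set.

\begin{thm}
Let $L$ be built from alternating limit-average automata by $\max$, $\min$, sum and complement ($L\mapsto1-L$), and let $\eta$ be an omitted cut-point of $L$. A B\"uchi automaton for $L^{\geq\eta}$ can be computed. Hence emptiness, universality and inclusion are decidable for such cut-point languages.
\end{thm}

\begin{proof}
Compute the monoid $M$, and for each class $[s][e]^\omega$ compute words $x\in[s]$ and $z\in[e]$. The value of $xz^\omega$ in an alternating limit-average automaton is the value of a mean-payoff game on a finite graph, namely the product of the automaton with the lasso of $xz^\omega$. This value is rational and computable~\cite{EM79,ZP96}. So we can decide whether $L(xz^\omega)\geq\eta$. By the proof of Theorem~\ref{thm:main}, $L^{\geq\eta}$ is the union of the classes that pass this test.
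\end{proof}

\begin{thm}
For nondeterministic limit-average automata with omitted cut-points, universality and inclusion of the cut-point languages are PSPACE-complete. The same holds for isolated cut-points.
\end{thm}

\begin{proof}
To verify that a state of $\hat A$ is good, guess step by step a path to some state, a cycle at that state of length at most $n2^{n-1}$ and average weight at least $\eta$, and a path back. The length and total weight of the cycle have polynomially many bits. By Savitch's theorem, goodness is decidable in polynomial space. The transitions of the deterministic coB\"uchi automaton of Theorem~\ref{thm:cobuchi} are therefore computable in polynomial space. Inclusion fails for two such automata if and only if their product has a reachable cycle on which the first set $O$ is never empty and the second is empty at least once. Such a cycle can be guessed in polynomial space. Universality is a special case of inclusion.

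For hardness, we use that universality is PSPACE-hard for nondeterministic automata on finite words in which all states are final~\cite{KRS09}. Give weight $1$ to all transitions of such an automaton, and make it total by adding a sink, with weight $0$ on the new transitions. All values are $0$ or $1$, so $\frac12$ is isolated. By K\"onig's lemma, every infinite word has value $1$ if and only if the given automaton accepts every finite word.
\end{proof}

\begin{thebibliography}{CDEHR10}

\bibitem[BK09]{BK09}
U.~Boker and O.~Kupferman. Co-ing B\"uchi made tight and useful. In \emph{Proc.\ LICS}, 2009.

\bibitem[BKR10]{BKR10}
U.~Boker, O.~Kupferman, and A.~Rosenberg. Alternation removal in B\"uchi automata. In \emph{Proc.\ ICALP}, 2010.

\bibitem[B\"uc62]{Buchi62}
J.~R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}. Stanford University Press, 1962.

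\bibitem[CD13]{CD13}
T.~Colcombet and L.~Daviaud. Approximate comparison of distance automata. In \emph{Proc.\ STACS}, 2013.

\bibitem[CDEHR10]{CDEHR10}
K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A. Henzinger, and P.~Rannou. Mean-payoff automaton expressions. In \emph{Proc.\ CONCUR}, 2010. arXiv:1006.1492.

\bibitem[CDH08]{CDH08}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger. Quantitative languages. In \emph{Proc.\ CSL}, 2008.

\bibitem[CDH09]{CDH09}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger. Alternating weighted automata. In \emph{Proc.\ FCT}, 2009.

\bibitem[CDH10]{CDH10}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger. Expressiveness and closure properties for quantitative languages. \emph{Logical Methods in Computer Science}, 6(3:10), 2010. arXiv:1007.4018.

\bibitem[DDGRT10]{DDGRT10}
A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin, and S.~Toru\'nczyk. Energy and mean-payoff games with imperfect information. In \emph{Proc.\ CSL}, LNCS 6247, pages 260--274, 2010.

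\bibitem[EM79]{EM79}
A.~Ehrenfeucht and J.~Mycielski. Positional strategies for mean payoff games. \emph{International Journal of Game Theory}, 8, 1979.

\bibitem[HPPR]{HPPR}
P.~Hunter, A.~Pauly, G.~A. P\'erez, and J.-F. Raskin. Mean-payoff games with partial observation. arXiv:1309.5462.

\bibitem[KRS09]{KRS09}
J.-Y. Kao, N.~Rampersad, and J.~Shallit. On NFAs where all states are final, initial, or both. \emph{Theoretical Computer Science}, 410, 2009.

\bibitem[KV01]{KV01}
O.~Kupferman and M.~Y. Vardi. Weak alternating automata are not that weak. \emph{ACM Transactions on Computational Logic}, 2(3), 2001.

\bibitem[MH84]{MH84}
S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoretical Computer Science}, 32, 1984.

\bibitem[Rab63]{Rabin63}
M.~O. Rabin. Probabilistic automata. \emph{Information and Control}, 6(3), 1963.

\bibitem[ZP96]{ZP96}
U.~Zwick and M.~Paterson. The complexity of mean payoff games on graphs. \emph{Theoretical Computer Science}, 158, 1996.

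\end{thebibliography}
\end{document}
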